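\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Hawking radiation from a finite number of D-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The D1-D5 system reproduces the Hawking radiation of a five dimensional black hole when its excitations can be treated as a gas. Very close to extremality they cannot, and emission has been understood only to leading order for large charges. We calculate the emission rate and absorption cross section of minimally coupled scalars in this region exactly in $Q_1Q_5$, at large momentum and generic coupling. We reduce two families of $N=4$ superconformal blocks to Virasoro blocks and solve the crossing equations. The derivation assumes a twist gap and the existence of a meromorphic crossing kernel.
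\end{abstract}

\section{Introduction}

Hawking's calculation treats a black hole as a heat bath which is unaffected by the loss of one quantum. For a charged black hole this must fail near extremality, where one quantum carries most of the available energy \cite{preskill}. A microscopic theory should say what replaces the thermal spectrum there.

D-branes account for the entropy of extremal \cite{sv} and near extremal \cite{cm} black holes, for their emission rate \cite{dm} and for their greybody factors \cite{ms}. These calculations are presented in \cite{review}. The rates hold in the thermodynamic limit, and the statistical argument breaks down at energies of order $1/Q_1Q_5R$, the expected mass gap \cite{fat}. Later derivations of black hole correlators on a finite circle \cite{kss,bbck} take $Q_1Q_5\to\infty$ at fixed temperature and do not reach this region.

For large charges the region near the gap is described by the $N=4$ Schwarzian theory. Its spectrum was found in \cite{hitz}. Lin, Iliesiu and Usatyuk \cite{liu} used it to calculate Hawking radiation in four dimensional supergravity, and found a discrete line from decays to BPS states. Theirs is the closest earlier result. Without supersymmetry, the Schwarzian theory is a limit of a large spin formula which is exact in the central charge \cite{gmt,cmmt}. That formula rests on the Virasoro crossing kernel \cite{pt,eberhardt}. The corresponding $N=2$ structure constants have been proposed recently \cite{ntwo}. As far as we know, the $N=4$ kernel for two non-BPS multiplets, which governs the decay of a D1-D5 black hole, has not been calculated.

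We calculate it here for the multiplet which couples to minimal scalars. The result is the rate (\ref{W})--(\ref{wline}), which is exact in $Q_1Q_5$. Our derivation is a bootstrap argument with two assumptions. The first is a twist gap. This is expected at a generic point in moduli space, at weak or strong coupling, but it fails at the free orbifold point. The second is that $N=4$ blocks, like Virasoro blocks, have crossing transformations with meromorphic kernels. We determine the kernel and check it, but we do not prove its existence.

In section 2 we recall the semiclassical rate. In section 3 we describe the near extremal D-brane states. In section 4 we construct the emission vertices and their conformal blocks. In section 5 we find the transition probabilities, and in section 6 we assemble the greybody factors.

\section{Semiclassical emission}

Our black hole carries $Q_1$ onebranes, $Q_5$ fivebranes and momentum $(N_L-N_R)/R$ along a circle of radius $R$. We stay in the dilute gas and low energy limits of \cite{review}. The mass above extremality and the two temperatures are
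\begin{equation}
\delta M=\frac{2N_R}{R},\qquad T_{L,R}=\frac1{\pi R}\sqrt{\frac{N_{L,R}}{Q_1Q_5}}.
\end{equation}
For $T_L\gg\omega,T_R$ the rate for a neutral minimal scalar is \cite{dm,review}
\begin{equation}\label{semi}
d\Gamma=A_H\,\frac{1}{e^{\omega/2T_R}-1}\,\frac{\omega^3d\omega}{8\pi^2},
\end{equation}
where $A_H$ is the horizon area. Each quantum lowers $N_L$ and $N_R$ by $\nu=\omega R/2$. Thus (\ref{semi}) cannot be right when $N_R\sim1/Q_1Q_5$, since a typical quantum would then have $\nu\sim N_R$.

\section{D-brane description of near extremal states}

The branes are described by a (4,4) superconformal theory with $c=6k$, in the Ramond sector. On $K3$ we have $k=Q_1Q_5+1$. On $T^4$ we split off the free multiplets, and all our formulas refer to the remaining factor, which has $k=Q_1Q_5-1$. We take $k\ge3$ and define $\kappa=k+1$.

A long right moving multiplet has a level $E>0$, which is the value of $N_R$ on its ground states, and a highest spin $J=\frac12,1,\dots,\frac k2$ \cite{et}. We write
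\begin{equation}
E=\frac{p^2+J^2}{\kappa},\qquad x=\frac{J+ip}{\kappa},\qquad \bar x=\frac{J-ip}{\kappa}.
\end{equation}
By $|F(x)|^2$ we always mean $F(x)F(\bar x)$, also for complex $p$. Short multiplets have $E=0$.

Consider a thermal trace with $T_L\to\infty$ at fixed $T_R$ and $k$. A modular transformation turns it into an NS trace, with $(-1)^F$, in which the left movers are very cold. Our first assumption is that the only operators with left weight zero are those in the right moving $N=4$ vacuum multiplet, and that all other left weights are bounded away from zero. Then only the vacuum multiplet survives in the transformed trace. This is the argument of \cite{gmt,hitz}, and it has two consequences.

The first is that the right moving spectrum is the modular transform of the vacuum character. We repeat this known transformation \cite{et} because we need its exact form. Let $y=e^{2\pi iz}$ count $2J^3$, and define $F_a=\theta_a(z)^2/i\eta^3\theta_1(2z)$ and $\Theta_m=\sum_nq^{\kappa(n+m/2\kappa)^2}y^{2\kappa n+m}$. The characters of a long multiplet, the spinless short multiplet and the NS vacuum are
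\begin{align}
\chi_{E,J}&=q^{p^2/\kappa}F_2\,(\Theta_{2J}-\Theta_{-2J}),\qquad
\chi_0=F_2\sum_nq^{\kappa n^2}y^{2\kappa n}\frac{yq^n-1}{yq^n+1},\nonumber\\
\chi_{vac}&=F_4\sum_{s\in{\mathbb Z}+1/2}q^{\kappa s^2}y^{2\kappa s}\,
\frac{i\sin2\pi\kappa(z+s\tau)}{2\sin^2\pi(z+s\tau)}.
\end{align}
For $\tau=it$ the transform of $\chi_{vac}$ is $F_2$ times a function whose coefficient of $y^m$ is the principal value
\begin{equation}
\frac i2(-1)^m\int dv\,e^{-2\pi\kappa tv^2+2\pi imtv}\,\frac{\sinh2\pi\kappa v}{\sinh^2\pi v}.
\end{equation}
It is enough to take $0<m=2J<\kappa$. We shift the contour to $v=(p+iJ)/\kappa$. Half the residue at $v=0$ gives $\kappa(-1)^{m+1}$, which is the coefficient in $\kappa\chi_0/F_2$. The shifted integral gives the long multiplets. Their number per BPS multiplet is $\rho_J(p)dp$, with $p>0$ and
\begin{equation}\label{rho}
\rho_J(p)=\frac{\sin(2\pi J/\kappa)\,s(p)}{2\kappa^2|\sin\pi x|^4},\qquad
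s(p)=\sinh2\pi p\,\sinh\frac{2\pi p}\kappa.
\end{equation}
All other multiplets form a vanishing fraction. In particular the gap is $\delta M=1/2\kappa R$.

The second consequence concerns the marginal operator which couples to the scalar. Its two point function factorizes. The left moving factor is the thermal correlator on a line, as in \cite{dm,ms}. Together with the coupling constant it gives the prefactor $A_H$ of (\ref{semi}), which does not depend on the right moving state. The golden rule then gives
\begin{equation}\label{golden}
d\Gamma=A_H\,\frac{W(E-\nu)}{\nu}\,\frac{\omega^3d\omega}{8\pi^2}.
\end{equation}
Here $W(E')dE'$ is the squared matrix element of the unit normalized right moving operator, summed over final states in $dE'$ and averaged over initial states near $(E,J)$. The limit $N_L\to\infty$ is taken before these windows are made narrow. The thermal answer would be $W=\nu/(e^{\nu/RT_R}-1)$.

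Only operators in the vacuum multiplet have expectation values in our limit. So $W$ is the spectral density of the $N=4$ vacuum block in the multiplet $(E,J)$. Our problem is to find this density.

\section{Emission vertices and conformal blocks}

The right moving operator belongs to a short multiplet. This contains a spin doublet $\phi^\pm$ of weight $\frac12$ and two spinless operators $O_A$ of weight one. The $O_A$ are the ones which emit scalars. The index $A=1,2$, which also appears on the supercurrents $G^{\pm A}$, is rotated by the outer $SU(2)$ automorphism of the algebra.

The zero modes $a_A=G^{+A}_0$ obey $\{a_A,a_B^\dagger\}=E\delta_{AB}$. They act on four states,
\begin{equation}
a_A^\dagger\ket\up=\sqrt E\,\ket A,\qquad a_2^\dagger\ket1=-a_1^\dagger\ket2=\sqrt E\,\ket\dn,
\end{equation}
where $\ket\up,\ket\dn$ form a spin doublet. The $8J$ ground states of a long multiplet are the product of these with a representation of spin $J-\frac12$.

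The Ward identities express every matrix element between $(E,J)$ and $(E',J')$ in terms of those between ground states. There $\phi^+$ must be the upper component of a doublet, with
\begin{equation}
[a_A,\phi^+\}=0,\qquad O_A=[a_A^\dagger,\phi^+\}.
\end{equation}
Let $r=E/E'$. The first equation has four solutions on the four states, each of which can multiply any operator on the spin factor. The doublet condition then leaves the following vertices. For $J'=J\pm\frac12$ there is one,
\begin{align}\label{vpm}
\phi^+={}&\Big(\ket\up\bra\up+\sqrt r\sum_A\ket A\bra A+r\ket\dn\bra\dn\Big)\xi^+\nonumber\\
&+(1-r)\ket\up\bra\dn\,\xi^-.
\end{align}
Here $\xi^\pm$ is the doublet operator which changes the spin factor, normalized by ${\rm Tr}\,\xi^{+\dagger}\xi^+=J'$. For $J'=J$ there is
\begin{equation}\label{vzero}
\phi^+=\frac1{\sqrt{E'}}\Big(\ket\up\bra1-\sqrt r\,\ket2\bra\dn\Big),
\end{equation}
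together with its partner under the outer $SU(2)$.

For (\ref{vzero}) the operator $O_1$ is diagonal, with entries $\sqrt r,1,r,\sqrt r$ on $\ket\up,\ket1,\ket2,\ket\dn$, while $O_2=(1-r)\ket2\bra1$. For (\ref{vpm}) we find
\begin{equation}
\frac{O_1}{1-r}=\sqrt{E'}\,\ket1\big(\bra\up\xi^++\bra\dn\xi^-\big)
+\sqrt E\,\big(\ket\up\xi^--\ket\dn\xi^+\big)\bra2 .
\end{equation}

We now state our second assumption. The vacuum block is an integral over $p'$ of the blocks made from these vertices, with positive densities $m_\pm(p,p')$ and $m_0(p,p')$ which continue meromorphically in the momenta. By the outer symmetry the two vertices with $J'=J$ have the same density. Detailed balance restricts the final states to those in section 3. The only discrete term is therefore the decay to the spinless short multiplet, which requires $J=\frac12$.

Averaging $|O_A|^2$ over $A$ and over the $8J$ initial states, we get the weights per unit $p'$,
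\begin{equation}\label{weights}
w_0=\frac{E^2+E'^2}{2E'^2}\,m_0,\qquad
w_\pm=\frac{J'}{4J}\,\frac{(E+E')(E-E')^2}{E'^2}\,m_\pm.
\end{equation}
Detailed balance says that $8J\rho_Jw$ is symmetric between the initial and final states. Equivalently,
\begin{equation}\label{balance}
\frac{E^2\rho_J(p)}{J}\,m(J,p\to J',p')\quad\hbox{is symmetric.}
\end{equation}

General $N=4$ blocks are complicated, but two families reduce to Virasoro blocks:
\begin{itemize}
\item[(a)] Two insertions of $O_1$, with vertices (\ref{vzero}), between states of type $\ket1$.
\item[(b)] Two insertions of $\phi^+$, with $J\to J+\frac12\to J+1$, between states of highest $J^3$.
\end{itemize}
In both cases the leading coefficient is one. A relation of this kind was found in \cite{lsswy} for four BPS operators at $k=1$, by a different argument. We will use a BRST reduction, in the spirit of \cite{bv}. Define
\begin{equation}
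b=\kappa^{-1/2},\qquad \cQ=b+b^{-1},\qquad c_V=1+6\cQ^2=13+6\kappa+\frac6\kappa.
\end{equation}

In case (a), take the spin doublet of supercurrents $G^\alpha$ whose zero modes are $a_2$ and $a_1^\dagger$. They have no singularities with each other or with $O_1$. We add two $\beta\gamma$ systems of weights $(\frac32,-\frac12)$, so that $d=\oint\gamma_\alpha G^\alpha$ is nilpotent. It commutes with the total stress tensor, which has central charge $6k+22$, and with the total $SU(2)$ currents, which have level $k-1$. Removing the Sugawara central charge $3-6/\kappa$ leaves a Virasoro algebra with central charge $c_V$.

The operator $O_1$ is closed and spinless, and has weight $1=b(\cQ-b)$. The state $\ket1$, times the ghost vacuum killed by $\beta_0$, is closed and has $L_0-c/24=E-\frac16$. The $SU(2)$ part of this is $J^2/\kappa-\frac18$. The remainder is $b^2p^2-\frac1{24}$, so this state is a Virasoro primary of weight $\cQ^2/4+b^2p^2$.

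In case (b), take $G^{+1}$, $G^{+2}$ and the raising current $J^+$. They form a nilpotent algebra and have no singularities with $\phi^+$. Their BRST complex has two $\beta\gamma$ systems and one fermionic system of weights $(1,0)$, so the total central charge is $6k+20$. Including the ghosts,
\begin{equation}
J^3(z)J^3(0)\sim\frac{\kappa}{2z^2},\qquad T(z)J^3(0)\sim-\frac1{z^3}+\dots
\end{equation}
This is a boson with central charge $1-6/\kappa$, in which charge $m$ carries weight $m(m-1)/\kappa$. Removing it leaves $c_V$ again. The weight of $\phi^+$ becomes $\frac12+\frac1{4\kappa}=\frac b2(\cQ-\frac b2)$. The state of highest $J^3$ is closed and has $L_0-c/24=E-\frac1{12}$, of which the boson takes $J^2/\kappa-\frac1{24}$. Its Virasoro weight is again $\cQ^2/4+b^2p^2$.

Since the operators and external states are closed, only the cohomology of the intermediate multiplet contributes to these blocks. We count it as in the no-ghost theorem. Take generic $k$, and in case (b) generic $J$, so that the multiplet is freely generated. Scale these parameters and $E$ by a large factor $\Lambda$, and divide the creation and annihilation operators by $\sqrt\Lambda$. They become free oscillators and the BRST charge becomes bilinear. Each constrained oscillator and its conjugate then cancel against a pair of ghosts.

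What remains has ghost number zero. It is generated by $L_{-n}$ and all the $J^i_{-n}$ in case (a), and by $L_{-n}$ and $J^3_{-n}$ in case (b). Away from the limit the cohomology can only shrink, by pairing adjacent ghost numbers, so generically it is unchanged. It is thus one Virasoro Verma module times one current algebra module. The coefficients of the blocks are rational in $k,E,J$, so the resulting identity extends to the physical values, where null states decouple by the fusion rules.

We conclude that (a) and (b) are Virasoro blocks with momenta $bp,bp',bp''$ and two operators of weight $\Delta b(\cQ-\Delta b)$, where $\Delta=1$ and $\Delta=\frac12$ respectively. In case (b) there is also a free boson factor, which is independent of $p'$.

\section{Transition probabilities}

We need two facts about these Virasoro blocks \cite{pt,cmmt,eberhardt}. The first is that the spectral density of the Virasoro vacuum block, per unit $p'>0$, is
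\begin{align}\label{lambda}
\lambda_\Delta(p,p')={}&\frac{4b\,s(p')\,\Gamma_b(2\cQ)}{\Gamma_b(\cQ)^3\,\Gamma_b(2b\Delta)\,\Gamma_b(2\cQ-2b\Delta)}\nonumber\\
&\times\frac{\Gamma_b\big(b(\Delta\pm ip\pm ip')\big)\,\Gamma_b\big(\cQ-b(\Delta\pm ip\pm ip')\big)}
{\Gamma_b(\cQ\pm2ibp)\,\Gamma_b(\cQ\pm2ibp')}.
\end{align}
Each factor is a product over all choices of its signs. The double gamma function has a pole $\Gamma_b(z)\sim\Gamma_b(\cQ)/2\pi z$ and obeys
\begin{equation}\label{shift}
\Gamma_b(z+b)=\sqrt{2\pi}\;b^{bz-1/2}\,\Gamma_b(z)/\Gamma(bz),
\end{equation}
as well as the same equation with $b\to1/b$. The second fact is that exchanging the two operators acts on the blocks by an integral kernel $B$. This kernel is analytic in the momenta and unitary with respect to the measure $\lambda_\Delta(p,p')\lambda_\Delta(p',p'')dp'$.

Take two copies $X,\tilde X$ of the operator in (a) or (b). Consider the norm of $X(z_1)\tilde X(z_2)\ket\psi$, with each operator fused with its own conjugate into the vacuum multiplet. For $|z_1|>|z_2|$ the inner pair $X^\dagger X$ is made of currents, so it acts within each intermediate multiplet. We can therefore apply the spectral decomposition twice. The part with a given final ground state is
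\begin{equation}\label{cross}
\int dp'\,m(p,p')\,m(p',p'')\,|{\cal F}_{p'}(z_1,z_2)|^2.
\end{equation}
No other vertices contribute, by conservation of outer charge in (a) and of spin in (b). For $|z_2|>|z_1|$ the same norm has the expansion with the points interchanged. So (\ref{cross}) is invariant under the exchange.

Let $h(p')$ be the ratio of $mm$ to $\lambda\lambda$, regarded as a multiplication operator. Invariance means $B^\dagger hB=h$, so $h$ commutes with $B$. The kernel of $B$ is nonzero almost everywhere, and therefore $h$ is independent of $p'$. It follows that
\begin{equation}\label{factor}
m_0=n_J\,\lambda_1\,\frac{f_J(p)}{f_J(p')},\qquad m_+=\lambda_{1/2}\,u_J(p)\,v_{J'}(p'),
\end{equation}
for some constants $n_J$ and functions of one variable. By (\ref{balance}), $m_-/\lambda_{1/2}$ factorizes too.

Since $\lambda_\Delta(p,p')/s(p')$ is symmetric, (\ref{balance}) requires $f_J^2\propto s/E^2\rho_J$. With (\ref{rho}) this gives
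\begin{equation}
f_J(p)=\Big|\frac{\sin\pi x}{\pi x}\Big|^2=\frac1{|\Gamma(1+x)\Gamma(1-x)|^2}.
\end{equation}
It is useful to define two more functions, in terms of which (\ref{rho}) factorizes,
\begin{equation}\label{g}
g^\pm_J(p)=\frac{\Gamma(1\mp2J/\kappa)}{|\Gamma(1\mp x)|^4},\qquad
\frac{E^2\rho_J}{J}=\frac{s(p)}{\pi^3\kappa\,g^+_Jg^-_J}.
\end{equation}

To find $u$ and $v$ we continue the initial state to $E=0$, that is, to $p=iJ$. The vacuum block is regular there, since its coefficients are polynomials in the zero modes. The $a_A$ vanish, and the ground states of spins $J$, $J-\frac12$ and $J-1$ become ground states of separate short multiplets. At $r=0$ each of the vertices (\ref{vpm}), (\ref{vzero}) acts only on initial states of total spin $J'-\frac12$.

The transition from the short multiplet of this spin to $(E',J')$ can therefore be calculated starting from $J=J'$ or from $J=J'\mp\frac12$. The average of $\sum_A|O_A|^2$ over its $2J'$ ground states is $2$ for (\ref{vzero}) and $2E'$ for (\ref{vpm}). Equating the results gives
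\begin{equation}\label{match}
m_0(iJ',p')=E'\,m_\pm(iJ,p'),\qquad J'=J\pm\tfrac12.
\end{equation}
The arguments of the double gamma functions on the two sides differ by at most one unit of $b$. From (\ref{shift}) we get
\begin{equation}
\frac{\lambda_1(iJ',p')}{\lambda_{1/2}(iJ,p')}=\kappa\,\Gamma(1+\tfrac1\kappa)\,
\frac{\Gamma(1\pm2J'/\kappa)}{\Gamma(1\mp2J/\kappa)}\,
\Big|\frac{\Gamma(1\mp x')}{\Gamma(\pm x')}\Big|^2 .
\end{equation}
Using $\kappa|x'|^2=E'$, equation (\ref{match}) becomes
\begin{equation}\label{matchtwo}
m_\pm(iJ,p')=n_{J'}\,\Gamma(1+\tfrac1\kappa)\,\lambda_{1/2}(iJ,p')\,\frac{g^\pm_J(iJ)}{g^\pm_{J'}(p')}.
\end{equation}

This fixes the dependence of both $m_+$ and $m_-$ on the final momentum. Equations (\ref{balance}) and (\ref{g}) then fix their dependence on the initial momentum. They also show that the two directions of a transition have the same constant in front. By (\ref{matchtwo}), $n_J$ is the same at the two ends, so it is independent of $J$. Hence
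\begin{equation}\label{result}
m_0=n\,\lambda_1\,\frac{f_J(p)}{f_J(p')},\qquad
m_\pm=n\,\Gamma(1+\tfrac1\kappa)\,\lambda_{1/2}\,\frac{g^\pm_J(p)}{g^\pm_{J'}(p')}.
\end{equation}

Only the number $n$ is left. When $p$ is continued to $ia$ with $a>\frac12$, poles of (\ref{lambda}) cross the contour and give discrete terms, as in \cite{cgmp}. For $\lambda_{1/2}$ the first is at $p'=i(a-\frac12)$, and its coefficient is
\begin{equation}\label{residue}
{\cal R}(a)=\frac{(2a-1)\,\Gamma(1+2a/\kappa)}{\kappa\,\Gamma(2+1/\kappa)\,\Gamma\big(1+(2a-1)/\kappa\big)}.
\end{equation}
As $a\to J$, the only discrete term which reaches $E'=0$ is this one, in the channel $J'=J-\frac12$. It has $r\to J/J'$. By (\ref{vpm}), the squared matrix element of $\phi^+$ between the states of lowest $J^3$ is $r^2J'/J$. Multiplying by the residue of $m_-$, we find that this transition between short multiplets has weight
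\begin{equation}\label{short}
\frac{2Jn}{k+2}.
\end{equation}
For $J=k/2$ the initial state is the spectral flow of the NS vacuum, and the final state is that of $\phi^+$ itself. The weight must then be one, so
\begin{equation}\label{n}
n=\frac{k+2}{k}.
\end{equation}

The solution satisfies several conditions which we have not used. Crossing requires $u_J(p)v_J(p)$ to be independent of $p$, and (\ref{result}) has this property. The transition to the forbidden spin $J'=(k+1)/2$ vanishes automatically, because $g^+_{J'}$ has a pole there.

For a quantitative check, let $\psi$ be an NS chiral primary of spin $j=k/2-J$. Let $C_\pm(z)=\bra\psi\phi^\pm(1)^\dagger\phi^\pm(z)\ket\psi$ be its vacuum blocks. The superconformal Ward identity \cite{rrz} says that $C_+-zC_-$ is independent of $z$. Near $z=1$, exchange of $J^3$ gives $C_\pm\simeq1/(1-z)\mp j/k$, so the constant is $1-2j/k$. At $z\to0$ the constant is the weight (\ref{short}). With (\ref{n}) the two agree exactly, for every $J$ and $k$.

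We can also check a transition to a non-BPS state. In the channel $J'=J+\frac12$, the term (\ref{residue}) has $E'=1-(2j+1)/\kappa$ and weight
\begin{equation}\label{bound}
\frac{2J-1}{k}\,
\frac{\Gamma(1+\frac{2J}\kappa)\,\Gamma(1-\frac{2J}\kappa)\,\Gamma(1-\frac1\kappa)^2}
{\Gamma(1+\frac{2J-1}\kappa)\,\Gamma(1-\frac{2J+1}\kappa)}
=\frac{2j}{2j+1}\Big(1-\frac{2j}k\Big)+O(k^{-2}),
\end{equation}
where we expanded at fixed $j$. On the other hand, single exchange of $T$ and $J^3$ gives, for $z\to0$ and to order $1/k$,
\begin{equation}
C_+=1-\frac{2j}k,\qquad C_-=1-\frac{2j}k-\frac{2j}k\log z .
\end{equation}
The short multiplet contributes $C_+/(2j+1)$ to $C_-$. The remainder has the weight (\ref{bound}) and the anomalous dimension $-(2j+1)/k$, as predicted.

\section{Greybody factors}

For $N_R<1$ every right moving state is a ground state of its multiplet. This range extends up to $4\kappa$ times the gap. In it, (\ref{weights}) and (\ref{result}) give the complete spectral density,
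\begin{equation}\label{W}
W(E')=\sum_{J'=J,\,J\pm1/2}\frac{\kappa}{2p'}\,w\;+\;\delta_{J,1/2}\,w_{line}\,\delta(E').
\end{equation}
The sum includes the channels with $\frac12\le J'\le\frac k2$ for which $p'=\sqrt{\kappa E'-J'^2}$ is real. The weights are
\begin{align}
w_0={}&\frac{k+2}{k}\,\frac{E^2+E'^2}{2E'^2}\,
\Big|\frac{x'\sin\pi x}{x\sin\pi x'}\Big|^2\lambda_1(p,p'),\\
w_\pm={}&\frac{k+2}{k}\,\Gamma(1+\tfrac1\kappa)\,\frac{J'(E+E')(E-E')^2}{4JE'^2}\nonumber\\
&\times\frac{\Gamma(1\mp2J/\kappa)}{\Gamma(1\mp2J'/\kappa)}\,
\Big|\frac{\Gamma(1\mp x')}{\Gamma(1\mp x)}\Big|^4\lambda_{1/2}(p,p').
\end{align}
The line follows from detailed balance. The spinless BPS state goes to the multiplet $(E,\frac12)$ with weight $m_0(\frac i2,p)$, and that multiplet has four ground states. Therefore
\begin{equation}\label{wline}
w_{line}=\frac{k+2}{4k}\,\frac{f_{1/2}(\frac i2)\,\lambda_1(\frac i2,p)}{f_{1/2}(p)\,\rho_{1/2}(p)}.
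\end{equation}

Inserting (\ref{W}) in (\ref{golden}) gives the emission rate. The absorption cross section, net of stimulated emission, is
\begin{equation}
\sigma_{abs}=A_H\,\frac{W(E+\nu)-W(E-\nu)}{\nu},\qquad E+\nu<1.
\end{equation}
The function $W$ does not depend on the moduli. Each emission channel ends with a square root edge at $\nu=E-J'^2/\kappa$, and the line is at $\nu=E$. At higher levels (\ref{result}) still gives the exact mean square matrix elements between ground states. Those of descendants then follow from the Ward identities.

Let us see how the known limits arise. For large $k$, equation (\ref{shift}) gives
\begin{equation}
\Gamma_b(\cQ+bz)=\Gamma_b(\cQ)\,(2\pi b)^{z/2}(be^{\gamma_E})^{z(z+1)/2\kappa}\big(1+O(k^{-2})\big),
\end{equation}
where $\gamma_E$ is Euler's constant. We keep $p,p',J$ fixed. The logarithms of $b$ and the terms with $\gamma_E$ cancel in (\ref{result}), and we find
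\begin{equation}\label{schw}
m=\frac{k+1}{k}\;\frac{p'\sinh2\pi p'}{\pi^2\kappa^{2\Delta}}\,\Gamma(\Delta\pm ip\pm ip')\,\big(1+O(k^{-2})\big),
\end{equation}
with $\Delta=1$ for $m_0$, $\Delta=\frac12$ for $m_\pm$, and a product over the four signs.

The leading term describes the Schwarzian regime. There the density (\ref{rho}) becomes $J\sinh(2\pi p)\,dE/\pi^2\kappa E^2$, in agreement with \cite{hitz,liu}. The rates in \cite{liu} are given for individual members of a multiplet in four dimensions, and we have not compared them with ours term by term. Equation (\ref{schw}) also contains the first correction to that regime. It consists of the shift $k\to k+1$ in the energy scale and one overall factor.

Finally take $p\gg1$ in (\ref{schw}), with $p-p'$ fixed and $J\ll p$. Then $\nu\simeq2p(p-p')/\kappa$. The line is exponentially small, and $w_\pm$ is suppressed by $1/p^2$ relative to $w_0$. What remains is
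\begin{equation}
W(E-\nu)=\frac{\nu}{e^{2\pi(p-p')}-1}=\frac{\nu}{e^{\omega/2T_R}-1}.
\end{equation}
We recover (\ref{semi}) and $\sigma_{abs}=A_H$, including the coefficient.

The same densities (\ref{result}) govern the emission of the fermions which couple to $\phi^\pm$. Higher partial waves and fixed scalars couple to larger short multiplets. These have more vertices, and we have not determined their densities. Corrections at finite $N_L$ depend on the operators of lowest twist, and hence on the moduli.

\end{document}
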